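\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25truemm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\title{Committing to Signals for Deterrence: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A state can signal resolve by burning money or by creating audience costs. Sawada, Boleslavsky, Ramsay, and Shadmehr (2026) show that when audience costs are small, a state does better, and fights less often, if it commits in advance to a rule for burning money. The best rule assigns the smallest positive expense to the less likely type. We give a short proof of this theorem. Jensen's inequality reduces the design problem to comparing three rules, and one incentive constraint replaces the classification of equilibria under audience costs. The proof also shows that there are no other optimal rules and that the comparison holds in every perfect Bayesian equilibrium, without the D1 refinement.
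\end{abstract}

\section{Introduction}

In July 1961, facing Soviet pressure on West Berlin, President Kennedy publicly pledged to defend the city and announced that he would ask Congress for over three billion dollars in new military spending. The spending would be costly whatever Moscow did. The pledge would be costly if Moscow moved and Washington gave way. In Fearon's (1997) terms, the first sinks costs and the second ties hands. They are also known as \emph{burning money} and \emph{creating audience costs}.

Which instrument serves a state better? Fearon finds that tying hands yields the higher payoff. Sawada, Boleslavsky, Ramsay, and Shadmehr (2026) reverse this ranking when audience costs are small and the state can fix, before learning its resolve, how much each of its types will burn. Their main theorem has three parts. First, the best rule has the less likely type burn the smallest positive amount and the other type burn nothing, and it strictly improves on burning money without commitment. Second, this rule yields a strictly higher payoff than small audience costs at every interior prior. Third, it leads to strictly less war than they do.

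Their proof has two stages. It solves the design problem over distributions of posterior beliefs, in the framework of Boleslavsky and Shadmehr (2023), with separate bounds according to the belief that follows the free signal. It then classifies the audience-cost equilibria, applying the D1 criterion to semi-separating and pooling candidates, and computes the payoff and the risk of war in each survivor. We replace each stage with one observation.

The first is that randomizing cannot help. A random rule is a secret lottery over deterministic rules. Making the lottery public would not change spending, and under their convexity assumption it would weakly benefit the defender. So only three rules matter: nobody burns, the high type burns, or the low type burns.

The second is that small audience costs can improve deterrence over the prior only if the low type sometimes reveals itself. That type then earns at most zero, so bluffing must earn at most zero too. This caps deterrence, and the cap gives both the payoff comparison and the war comparison.

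Our contribution is this proof. The model and the theorem are due to Sawada et al.; our Propositions \ref{p:commit}, \ref{p:payoff}, and \ref{p:war} contain their Proposition 2, their Proposition 7, and the comparison of commitment with small audience costs in their Proposition 8. We use none of their results. We do keep three of their calculations: the comparison at belief $1/2$, the low type's deviation from an optimal rule, and the deterrence level at which a bluff breaks even. Our other tools are classical. Writing a random rule as a lottery over deterministic ones goes back to Kuhn (1953), and it is combined with convexity in the theory of quantizers (Tsitsiklis 1993). That information helps when payoffs are convex in beliefs is familiar from Blackwell (1953) and Kamenica and Gentzkow (2011). Deriving properties of all equilibria from incentive constraints follows Banks (1990) and Fey and Ramsay (2011).

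\section{Model}

A defender holds an object that a challenger wants. The defender, who privately knows how much it values the object, sends a signal. The challenger then decides whether to attack, and an attacked defender either fights or concedes.

Formally, the defender's valuation $\omega$ is $\omega^H$ (the high type) with probability $\mu_0\in(0,1)$ and $\omega^L$ (the low type) otherwise, where $0<\omega^L<\omega^H$. The challenger privately knows its own valuation $v_c$, which is independent of $\omega$. Its distribution $F$ satisfies $F(0)=0$ and has a density that is positive on $(0,c_c/(1-p))$. Here $p\in(0,1)$ is the defender's chance of winning a war, and $c_d,c_c>0$ are the two sides' costs of war. Payoffs before signaling costs are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Defender & Challenger\\
\midrule
No attack & $\omega$ & $0$\\
Attack and concession & $0$ & $v_c$\\
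War & $p\omega-c_d$ & $(1-p)v_c-c_c$\\
\bottomrule
\end{tabular}
\end{center}
Let $W^i=p\omega^i-c_d$ and $\delta=\omega^H-W^H>0$. Throughout, $W^L<0<W^H$.

In the \emph{burning-money setting}, the defender chooses $s\in S^b$ and always pays $s$. In the \emph{audience-cost setting}, it chooses $s\in S^t$ and pays $s$ only if it concedes. Both signal sets are finite subsets of $[0,\infty)$ containing $0$ and some positive number. Let $s_1$ be the smallest positive element of $S^b$ and $\bar s$ the largest element of $S^t$.

Without commitment, the defender chooses $s$ after learning $\omega$. With commitment, which applies only to burning money, it first publicly selects a \emph{rule} $\pi(s|\omega)$, and the signal is drawn from that rule. The decision to fight is never committed. By \emph{equilibrium} we mean perfect Bayesian equilibrium. Sawada et al.\ select the defender's best equilibrium among those satisfying D1. Our statements hold in every equilibrium, and hence in theirs.

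Suppose that only the high type fights, as is the case under burning money. A challenger who assigns probability $\mu$ to the high type expects $(1-\mu p)v_c-\mu c_c$ from attacking. It is therefore deterred with probability
\[
F_\mu=F\!\left(\frac{\mu c_c}{1-\mu p}\right),
\]
which is continuous and strictly increasing on $[0,1]$, with $F_0=0$. Before signaling costs, deterrence with probability $x$ is worth $W^H+\delta x$ to the high type and $\omega^Lx$ to the low type. The defender's expected payoff at belief $\mu$, before signaling costs, is thus
\begin{equation}\label{e:V}
V(\mu)=\mu\,(W^H+\delta F_\mu)+(1-\mu)\,\omega^LF_\mu .
\end{equation}
In particular, $V(0)=0$ and $V(1)=W^H+\delta F_1$. Finally, let
\[
\bar x=\frac{\bar s}{\omega^L+\bar s}.
\]
This is the deterrence probability at which a low type breaks even by creating the largest audience cost and conceding if attacked.

Each proposition names the parts of the following assumption that it uses.

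\begin{assumption}\label{a}\leavevmode
\begin{itemize}
\item[\textup{(i)}] $V$ is convex on $[0,1]$.
\item[\textup{(ii-a)}] $s_1<F_1\omega^L$.
\item[\textup{(ii-b)}] $s_1<(F_1-F_{1/2})\delta-F_{1/2}\,\omega^L$. By \eqref{e:V}, this says $s_1<V(1)-2V(1/2)$.
\item[\textup{(ii-c)}] $s_1<(F_1-\bar x)\delta$.
\end{itemize}
\end{assumption}

These are the conditions of Sawada et al., with the same labels, except that they require strict convexity in (i).

\section{Burning Money}

Let $\mu_s$ be the posterior after signal $s$. A rule $\pi$ gives the defender the ex ante payoff
\[
\Phi(\pi)=\E\big[V(\mu_s)-s\big],
\]
so the equilibrium rules under commitment are the maximizers of $\Phi$. A rule is \emph{pure} if it assigns one signal to each type, and we write it as a pair $(s_H,s_L)$. The cheapest pure rule that separates the types earns
\[
U(\mu_0)=\mu_0V(1)-s_1\min\{\mu_0,1-\mu_0\}.
\]

\begin{prop}[Burning Money with Commitment]\label{p:commit}
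Suppose Assumption \ref{a}-(i) and (ii-b) hold.
\begin{itemize}
\item If $\mu_0<1/2$, the only optimal rule is $(s_1,0)$. If $\mu_0>1/2$, it is $(0,s_1)$. If $\mu_0=1/2$, exactly these two rules are optimal. The defender earns $U(\mu_0)$, which strictly exceeds $V(\mu_0)$.
\item Under an optimal rule, the challenger attacks after the low type's signal, and it attacks after the high type's signal when $v_c>c_c/(1-p)$. Only the high type fights.
\item If (ii-a) also holds, every equilibrium of the burning-money setting without commitment gives the defender strictly less than $U(\mu_0)$.
\end{itemize}
\end{prop}

Once randomization is ruled out, the defender's problem is to pool for free or to separate as cheaply as possible. Separation needs one costly signal, which is cheapest to give to the rarer type. When that is the low type, burning money signals weakness. Sawada et al.\ call this the \emph{reversal of meaning}.

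The proof in Appendix A also solves the design problem when (ii-b) fails. Under convexity alone, the value of commitment is $\max\{V(\mu_0),U(\mu_0)\}$. Condition (ii-b) is necessary and sufficient for separation to win strictly at every interior prior.

\section{Audience Costs}

Audience costs are \emph{small} if
\[
\bar s<s^*:=\min\Big\{-W^L,\ \frac{F_1}{1-F_1}\,\omega^L\Big\},
\]
where the second term is infinite when $F_1=1$. Equivalently, $\bar s<-W^L$ and $\bar x<F_1$. The first inequality means that no signal makes the low type willing to fight. The second means that the low type would bluff if it were sure to be believed.

\begin{prop}[Deterrence under Small Audience Costs]\label{p:cap}
Suppose $\bar s<s^*$. In any equilibrium of the audience-cost setting, only the high type fights, and all the signals it sends deter with the same probability $x$. Moreover, one of the following holds.
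\begin{itemize}
\item $x\le F_{\mu_0}$, and the defender's ex ante payoff is at most $V(\mu_0)$.
\item $x\le\bar x$, and the defender's ex ante payoff is at most $\mu_0(W^H+\delta\bar x)$.
\end{itemize}
\end{prop}

In the first case the defender does no better than by staying silent. In the second, the low type's option to bluff holds deterrence below $F_1$. An optimal rule for burning money beats both bounds.

\begin{prop}[Small Audience Costs versus Commitment]\label{p:payoff}
Suppose Assumption \ref{a}-(i), (ii-b), and (ii-c) hold, and $\bar s<s^*$. At every $\mu_0\in(0,1)$, every equilibrium of the audience-cost setting gives the defender a strictly lower ex ante payoff than burning money with commitment.
\end{prop}

\section{Probability of War}

When only the high type fights, the risk of war depends only on how often that type is attacked. An optimal rule identifies the high type, while small audience costs always leave the challenger in some doubt.

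\begin{prop}[Probability of War]\label{p:war}
Suppose Assumption \ref{a}-(i) and (ii-b) hold, and $\bar s<s^*$. Under burning money with commitment, war occurs with probability $\mu_0(1-F_1)$. In every equilibrium of the audience-cost setting, it occurs with strictly greater probability.
\end{prop}

This completes the main theorem. Appendix B, on which it does not depend, treats large audience costs and the risk of war without commitment.

\section{Conclusion}

The advantage of committed money burning over small audience costs rests on two facts. A defender with convex payoffs gains nothing from randomizing, and a low type that reveals itself must find bluffing unprofitable. Neither fact restricts beliefs off the equilibrium path, so the advantage does not depend on how equilibria are selected.

The first fact holds for any finite number of types, by the same argument. The second uses the two-type structure. It would be useful to know what replaces it when several types of defender are tempted to bluff.

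\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Banks, Jeffrey S. 1990. ``Equilibrium Behavior in Crisis Bargaining Games.'' \emph{American Journal of Political Science} 34 (3): 599--614.

Banks, Jeffrey S., and Joel Sobel. 1987. ``Equilibrium Selection in Signaling Games.'' \emph{Econometrica} 55 (3): 647--661.

Blackwell, David. 1953. ``Equivalent Comparisons of Experiments.'' \emph{Annals of Mathematical Statistics} 24 (2): 265--272.

Boleslavsky, Raphael, and Mehdi Shadmehr. 2023. ``Signaling with Commitment.'' arXiv:2305.00777.

Cho, In-Koo, and Joel Sobel. 1990. ``Strategic Stability and Uniqueness in Signaling Games.'' \emph{Journal of Economic Theory} 50 (2): 381--413.

Fearon, James D. 1997. ``Signaling Foreign Policy Interests: Tying Hands versus Sinking Costs.'' \emph{Journal of Conflict Resolution} 41 (1): 68--90.

Fey, Mark, and Kristopher W. Ramsay. 2011. ``Uncertainty and Incentives in Crisis Bargaining: Game-Free Analysis of International Conflict.'' \emph{American Journal of Political Science} 55 (1): 149--169.

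Kamenica, Emir, and Matthew Gentzkow. 2011. ``Bayesian Persuasion.'' \emph{American Economic Review} 101 (6): 2590--2615.

Kuhn, Harold W. 1953. ``Extensive Games and the Problem of Information.'' In \emph{Contributions to the Theory of Games II}, 193--216. Princeton University Press.

Sawada, Hiroto, Raphael Boleslavsky, Kristopher W. Ramsay, and Mehdi Shadmehr. 2026. ``Designing Signals for Deterrence.'' arXiv:2609.14625.

Tsitsiklis, John N. 1993. ``Extremal Properties of Likelihood-Ratio Quantizers.'' \emph{IEEE Transactions on Communications} 41 (4): 550--558.

\endgroup

\appendix
\section*{Appendix}

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{p:commit}]
\textbf{Step 1} (Pure rules). A pooling rule earns at most $V(\mu_0)$. A separating rule earns $\mu_0V(1)-\mu_0s_H-(1-\mu_0)s_L$. This is at most $U(\mu_0)$, with equality exactly for the rules named in the proposition. The function $V-U$ is convex on $[0,1/2]$ and on $[1/2,1]$, vanishes at $0$ and $1$, and is negative at $1/2$ by (ii-b). Hence $V(\mu_0)<U(\mu_0)$, and the named rules are exactly the best pure rules.

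\textbf{Step 2} (All rules). Any rule $\pi$ can be carried out as follows. Independently of the type, draw a pure rule $R=(s_H,s_L)$ with probability $\pi(s_H|\omega^H)\,\pi(s_L|\omega^L)$, and then follow $R$. Let $m=\Pr(\omega^H\mid s,R)$ be the belief the challenger would hold if it also saw $R$. Since $\mu_s=\E[m\mid s]$, Jensen's inequality gives
\[
\Phi(\pi)=\E[V(\mu_s)-s]\ \le\ \E[V(m)-s]=\E[\Phi(R)]\ \le\ U(\mu_0).
\]
Equality requires that only best pure rules be drawn. If both $(s_1,0)$ and $(0,s_1)$ could be drawn, then so could $(0,0)$, which is not best. So the optimal rules are exactly the named ones. They induce posteriors $0$ and $1$, which gives the stated play.

\textbf{Step 3} (No commitment). An equilibrium in which the defender uses strategy $\pi$ gives it $\Phi(\pi)$. This is below $U(\mu_0)$ unless $\pi$ is a named rule. But under a named rule the low type earns at most $0$, while copying the high type earns at least $F_1\omega^L-s_1$, which is positive by (ii-a).
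\end{proof}

\begin{proof}[Proof of Proposition \ref{p:cap}]
Since $W^L<-s<W^H$ for every $s\in S^t$, only the high type fights. Let $x$ be the largest probability with which any signal deters in the equilibrium. The high type never pays an audience cost, so it sends only signals that attain $x$, and it earns $W^H+\delta x$. The low type earns at most $\omega^Lx$. If $x\le F_{\mu_0}$, the ex ante payoff is therefore at most $V(\mu_0)$, by \eqref{e:V}.

If $x>F_{\mu_0}$, every signal of the high type has a posterior above $\mu_0$. Posteriors average to $\mu_0$, so some signal is sent by the low type alone. That signal never deters, so the low type earns at most $0$. Copying the high type cannot earn more, and hence
\[
\omega^Lx-(1-x)\bar s\le0,\qquad\text{that is,}\qquad x\le\bar x .
\]
The ex ante payoff is then at most $\mu_0(W^H+\delta\bar x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:payoff}]
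Both bounds in Proposition \ref{p:cap} lie strictly below $U(\mu_0)$. The first does by Proposition \ref{p:commit}. For the second, (ii-c) gives
\[
\mu_0(W^H+\delta\bar x)<\mu_0\big(V(1)-s_1\big)\le U(\mu_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:war}]
In both settings, war occurs exactly when the high type is attacked. Under commitment this has probability $\mu_0(1-F_1)$, by Proposition \ref{p:commit}. Under audience costs it has probability $\mu_0(1-x)$, where $x\le\max\{F_{\mu_0},\bar x\}<F_1$ by Proposition \ref{p:cap}.
\end{proof}

\section{Complements under the D1 Refinement}

Nothing above uses this appendix. Call a deterrence probability $y\in[0,F_1]$ a \emph{response}. The D1 criterion (Banks and Sobel 1987) restricts beliefs after an unused signal. Suppose one type strictly gains from the signal under some response, and does so under every response at which the other type weakly gains. Then the posterior must put probability one on the first type.

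We first check that small audience costs admit a D1 equilibrium, so that the selection made by Sawada et al.\ exists. The strategies are those of their Proposition 5.

\begin{remark}
If $\bar s<s^*$, the audience-cost setting has a D1 equilibrium with $x=\max\{F_{\mu_0},\bar x\}$.
\end{remark}

\begin{proof}
Choose $\mu\in[\mu_0,1)$ with $F_\mu=x$. Let the high type send $\bar s$. Let the low type send $\bar s$ with the probability that makes the posterior $\mu$, and $0$ otherwise. Assign posterior $0$ to all signals other than $\bar s$. The low type earns $\omega^Lx-(1-x)\bar s\ge0$ from $\bar s$, with equality if it mixes, so neither type deviates. The high type weakly gains from a smaller signal only if $y\ge x$, and then the low type strictly gains. So the beliefs satisfy D1.
\end{proof}

The next result gives the remaining comparisons involving committed money burning, namely Proposition 4 and the rest of Proposition 8 in Sawada et al. Its first part uses their richness condition:
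\begin{itemize}
\item[(iii)] $S^b$ contains $F_1\omega^L$, and it meets $(s,\,s+(F_1-F_{\mu_0})\delta)$ for every $s\in S^b$ with $s\le F_{\mu_0}\omega^L$.
\end{itemize}
As in their paper, a low type that is indifferent between fighting and conceding fights. Let $g=F_1\omega^L+(1-F_1)W^L$, which has the sign of $\frac{F_1}{1-F_1}\omega^L+W^L$.

\begin{prop}[Remaining Comparisons]
The following hold in every D1 equilibrium.
\begin{itemize}
\item[\textup{(a)}] Under (iii), burning money without commitment separates the types, so war occurs with probability $\mu_0(1-F_1)$.
\item[\textup{(b)}] If $\bar s\ge s^*$, audience costs give the defender at least $\mu_0V(1)$, which exceeds $U(\mu_0)$. War occurs with probability $1-F_1$ if $g>0$ and $\mu_0(1-F_1)$ if $g<0$.
\end{itemize}
\end{prop}

\begin{proof}
The low type can always secure at least $0$ by sending $s=0$.

\textbf{Part (a).} This is the standard single-crossing argument (Cho and Sobel 1990). Note that $\delta=(1-p)\omega^H+c_d>\omega^L$, because $c_d>p\omega^L$. Suppose the types share a signal. Let $s$ be a shared signal with the lowest posterior, and put $x=F_{\mu_s}<F_1$. The low type earns $\omega^Lx-s\ge0$.

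There is an $s'\in S^b$ with $0<s'-s<(F_1-x)\delta$. If the low type earns $0$, take $s'=F_1\omega^L$. If it earns more, it sends no signal alone, so $\mu_s\le\mu_0$ and $s\le F_{\mu_0}\omega^L$, and (iii) supplies $s'$.

Under response $y$, switching from $s$ to $s'$ gains $(y-x)\omega^L-(s'-s)$ for the low type and $(y-x)\delta-(s'-s)$ for the high type. The second is positive whenever the first is nonnegative, and also at $y=F_1$. So the low type does not send $s'$, and Bayes' rule or D1 gives $\mu_{s'}=1$. The high type then gains by switching, a contradiction.

\textbf{Part (b).} Call a signal \emph{binding} if $s\ge-W^L$. Both types fight after it, so it deters with probability $F_1$ and gives the low type $g$.

Suppose no signal deters with probability $F_1$. Then $\bar s$ is not binding, so $\bar s\ge s^*$ implies $\bar x\ge F_1$. The low type thus earns a negative payoff from $\bar s$ under every response $y<F_1$, and it does not send $\bar s$. The high type strictly gains at $y=F_1$. Bayes' rule or D1 gives $\mu_{\bar s}=1$, a contradiction.

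Hence the high type deters with probability $F_1$ and earns $V(1)$, which gives the payoff bound. A nonbinding signal sent by the low type deters with probability below $F_1$. The high type therefore avoids it, and it earns the low type at most $0$. If $g>0$, then $s^*=-W^L$, so a binding signal is available and the low type always sends one. If $g<0$, it never does. The probabilities of war follow.
\end{proof}

\end{document}
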